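\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{{\rm Re\,}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\dw}{\omega}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Lap}{\mathcal{L}}

\begin{document}

\title[Spectra of composition operators]{Spectra of essentially linear fractional composition operators via the Laplace transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bourdon's description of the spectrum and essential spectrum of essentially linear fractional composition operators on the Hardy space $H^2(\U)$. Under the Laplace transform, such an operator with a boundary fixed point is a Hilbert--Schmidt perturbation of an explicit weighted dilation of $L^2(0,\infty)$. The remaining spectrum consists of eigenvalues, which we locate by looking at the leading part of an eigenfunction. The same argument applies to weighted composition operators.
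\end{abstract}

\maketitle

\section{Introduction}

Write $\U$ for the open unit disc and $H^2(\U)$ for its Hardy space. By Littlewood's theorem, every analytic selfmap $\phi$ of $\U$ induces a bounded operator $C_\phi h=h\circ\phi$ on $H^2(\U)$. If $g$ is bounded and analytic on $\U$, we put $C_{g,\phi}h=g\cdot(h\circ\phi)$.

In the terminology of \cite{BLNS} and \cite{B1}, $\phi$ is {\it essentially linear fractional} if there are points $\zeta,\eta\in\partial\U$ such that
\begin{itemize}
\item[(a)] the range of $\phi$ lies in a disc properly contained in $\U$ and tangent to $\partial\U$ at $\eta$;
\item[(b)] $\zeta$ is the one and only point of $\partial\U$ at which $\eta$ is a cluster value of $\phi$;
\item[(c)] $\phi'''$ has a continuous extension to $\U\cup\{\zeta\}$.
\end{itemize}
The substantial case is $\zeta=\eta$, and a rotation reduces it to $\zeta=\eta=1$. Bourdon \cite[Theorems 4.1--4.3]{B1} proved that the essential spectrum of $C_\phi$ is then a disc if $\phi'(1)\ne1$ and a spiral if $\phi'(1)=1$. He also proved that the spectrum is no larger, except for finitely many points when $\phi'(1)>1$. These results are Theorems~\ref{HYP}, \ref{DIL} and \ref{PAR} below.

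The proof in \cite{B1} starts from a theorem of Bourdon, Levi, Narayan and Shapiro \cite[Theorem 7.6]{BLNS}, by which $C_\phi$ is a compact perturbation of a linear fractional composition operator. It then splits into three arguments. For $\phi'(1)<1$ it uses Cowen's results on spectra and multiplicities \cite{Cow}, Julia's theorem and Beurling's theorem. For $\phi'(1)>1$ it uses a formula for the essential spectral radius, Cowen's adjoint formula and a second compactness lemma. For $\phi'(1)=1$ it uses Cowen's spiral, the failure of the Blaschke condition along orbits, roots of eigenfunctions and cyclicity of all powers of $C_\phi^*$. Later work treats wider classes of symbols with further tools: Bourdon \cite{B2} builds on the Calkin-algebra relations of Kriete and Moorhouse \cite{KM}, and G\"ul \cite{Gul} and G\"ul and Koca \cite{GK} study quasi-parabolic symbols in a $C^*$-algebra of Toeplitz operators and Fourier multipliers.

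The proof given here uses none of these results. Its operator-theoretic input is the Paley--Wiener theorem and the Fredholm alternative, and it has two steps.
\begin{itemize}
\item[1.] On $L^2(0,\infty)$, a pointwise kernel estimate shows that $C_\phi$ is a Hilbert--Schmidt perturbation of an operator $f(t)\mapsto e^{-pbt}f(pt)$, whose spectrum can be written down directly.
\item[2.] Any other spectral point is an eigenvalue, and is determined by the leading part of its eigenfunction. If $\phi'(1)>1$, this means the first nonzero Taylor coefficient at the interior fixed point. If $\phi'(1)\le1$, it means the restriction to a short interval at the left end of the support in $(0,\infty)$.
\end{itemize}

Several ingredients have earlier sources. Schroderus \cite{Sch} and Chalendar and Partington \cite{CP} use the Paley--Wiener theorem to find spectra for affine symbols on the halfplane, and Proposition~\ref{MODEL} is a computation of that kind; its eigenfunctions correspond to those of Deddens \cite{Ded}. The Taylor coefficient argument goes back to Koenigs (see \cite{GG} for weights). The invariant subspaces behind the support argument were identified by Cowen and Wahl \cite{CW}. The support argument itself is a variant of the reason why a compact operator with a continuous nest of invariant subspaces is quasinilpotent, due to Ringrose \cite{Rin}; see also \cite{BC}. Our contribution is to combine these ideas with a direct kernel estimate. We prove each of them in the form needed.

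Section 2 fixes notation and puts $\phi$ in a normal form. Section 3 contains three elementary propositions on spectra, from which Section 4 derives Bourdon's theorems. Section 5 adds a weight.

\section{Preliminaries}

\subsection{The Laplace transform} Let $\Pi$ be the open right halfplane, and let $T(z)=(1+z)/(1-z)$, a conformal map of $\U$ onto $\Pi$. The norm of the Hardy space $H^2(\Pi)$ is given in terms of boundary values by $\|F\|^2=\frac1{2\pi}\int_{-\infty}^\infty|F(iy)|^2\,dy$. It is classical (see \cite[Chapter 8]{Hof}) that
$$
(Uh)(w)=\frac{\sqrt2}{w+1}\,h(T^{-1}(w))\qquad\text{and}\qquad(\Lap f)(w)=\int_0^\infty f(t)e^{-tw}\,dt
$$
define unitary operators from $H^2(\U)$ and from $L^2:=L^2(0,\infty)$, respectively, onto $H^2(\Pi)$. The second assertion is the Paley--Wiener theorem. Put $J=\Lap^{-1}U$ and $\Phi=T\circ\phi\circ T^{-1}$. Substitution shows that $W:=JC_\phi J^{-1}$ satisfies
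\begin{equation}\label{W}
\Lap(Wf)=u\cdot(\Lap f)\circ\Phi,\qquad\text{where}\quad u(w)=\frac{\Phi(w)+1}{w+1}.
\end{equation}

An operator $V$ on $L^2$ is {\it causal} if, for every $\tau>0$, the function $Vf$ vanishes a.e.\ on $(0,\tau)$ whenever $f$ does. By translation, $f$ vanishes a.e.\ on $(0,\tau)$ exactly when $\Lap f\in e^{-\tau w}H^2(\Pi)$.

\subsection{Essentially linear fractional selfmaps}\label{NF} Suppose that $\phi$ is essentially linear fractional with $\zeta=\eta=1$. By (c), the functions $\phi,\phi',\phi''$ extend continuously to $1$, and $\phi(1)=1$ by (b). Put $p=\phi'(1)$ and $a=\phi''(1)$. The derivative at a boundary fixed point is positive by the Julia--Carath\'eodory theorem, so $p>0$. Taylor's formula gives
$$
1-\phi(z)=p(1-z)-\tfrac a2(1-z)^2+O(|1-z|^3)\qquad(z\to1).
$$
For $w=T(z)$ we have $w+1=2/(1-z)$ and $\Phi(w)+1=2/(1-\phi(z))$. Taking reciprocals, we see that $\Phi(w)=\Psi(w)+O(1/|w+1|)$ as $w\to\infty$, where
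$$
\Psi(w)=\frac wp+b,\qquad b=\frac1p-1+\frac a{p^2}.
$$
Condition (b) makes $\Phi$ bounded on bounded subsets of $\Pi$, and (a) makes $\Re\Phi$ bounded away from zero. Hence there are $M,c>0$ such that
\begin{equation}\label{EST}
|\Phi(w)-\Psi(w)|\le\frac M{|w+1|}\le M\quad\text{and}\quad\Re\Phi(w)\ge c\qquad(w\in\Pi).
\end{equation}
Taking $w=1/n+in$ and letting $n\to\infty$ gives $\Re b\ge c$. Thus $\Re\Psi\ge c$ on $\Pi$ as well.

\subsection{Spectrum and essential spectrum} For a Hilbert-space operator $A$, we write $\Sp(A)$ for the spectrum, $\Sp_p(A)$ for the set of eigenvalues, and $\Sp_e(A)$ for the set of $\lambda$ such that $A-\lambda$ is not Fredholm. The set $\Sp_e(A)$ is closed, is unchanged by compact perturbations, and is the complex conjugate of $\Sp_e(A^*)$. It contains $\lambda$ if $(A-\lambda)e_n\to0$ for some weakly null sequence of unit vectors $e_n$, and in particular if $\lambda$ is an eigenvalue of infinite multiplicity.

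If $K$ is compact and $\lambda\notin\Sp(A)$, then by the Fredholm alternative
$$
A+K-\lambda=(A-\lambda)\bigl(I+(A-\lambda)^{-1}K\bigr)
$$
is invertible as soon as it is injective. Consequently, if $\Sp(A)=\Sp_e(A)=\Sigma$, then
\begin{equation}\label{FA}
\Sp_e(A+K)=\Sigma\qquad\text{and}\qquad\Sp(A+K)=\Sigma\cup\Sp_p(A+K).
\end{equation}

\section{Some General Results on Spectra and Eigenvalues}

We first treat the operator that will serve as a model for $C_\phi$.

\begin{prop}\label{MODEL} For $p>0$ and $\Re b>0$, define $(A_{p,b}f)(t)=e^{-pbt}f(pt)$ on $L^2$. Then $\|A_{p,b}\|\le p^{-1/2}$, and the spectrum and essential spectrum of $A_{p,b}$ both equal
$$
\Sigma_{p,b}:=\begin{cases}\{\lambda:|\lambda|\le p^{-1/2}\}&\text{if }p\ne1,\\ \{e^{-bt}:t\ge0\}\cup\{0\}&\text{if }p=1.\end{cases}
$$
\end{prop}

\begin{proof} The norm bound is a change of variable, and $A_{1,b}$ is multiplication by $e^{-bt}$. So $\Sp(A_{p,b})\subseteq\Sigma_{p,b}$ in every case. It remains to show that a dense subset of $\Sigma_{p,b}$ lies in $\Sp_e(A_{p,b})$.

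Let $p<1$ and $\beta=pb/(1-p)$. For $\Re s>-1/2$ the functions $f_s(t)=t^se^{-\beta t}$ belong to $L^2$, are linearly independent, and satisfy $A_{p,b}f_s=p^sf_s$. If $0<|\lambda|<p^{-1/2}$, then $p^s=\lambda$ for infinitely many such $s$, so $\lambda$ is an eigenvalue of infinite multiplicity.

If $p>1$, then $A_{p,b}^*=p^{-1}A_{1/p,\,p\bar b}$, and the previous case applies.

If $p=1$ and $\tau\ge0$, the normalized indicator functions $e_n$ of $(\tau,\tau+1/n)$ are weakly null and satisfy $(A_{1,b}-e^{-b\tau})e_n\to0$.
\end{proof}

The next proposition disposes of eigenvalues in both the hyperbolic and the parabolic case.

\begin{prop}\label{CAUSAL} Let $V=A+K$ be a causal operator on $L^2$, with $K$ compact, and let $\lambda$ be an eigenvalue of $V$. Then there are $\tau\ge0$ and unit vectors $e_n$ supported in $[\tau,\tau+1/n]$ such that $\langle Ae_n,e_n\rangle\to\lambda$.
\end{prop}

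\begin{proof} Let $Vf=\lambda f$ with $f\ne0$, and let $\tau\ge0$ be the largest number such that $f$ vanishes a.e.\ on $(0,\tau)$. Let $f_n$ be the product of $f$ and the indicator function of $(\tau,\tau+1/n)$, so that $f_n\ne0$. Since $f-f_n$ vanishes on $(0,\tau+1/n)$, so does $V(f-f_n)$. Therefore
$$
\langle Vf_n,f_n\rangle=\langle Vf,f_n\rangle=\lambda\|f_n\|^2.
$$
The unit vectors $e_n=f_n/\|f_n\|$ are weakly null because their supports shrink to a point. Hence $Ke_n\to0$, and $\langle Ae_n,e_n\rangle=\lambda-\langle Ke_n,e_n\rangle\to\lambda$.
\end{proof}

Its counterpart at an interior fixed point is well known. We use the convention $0^0=1$.

\begin{prop}\label{KOEN} Let $\phi$ be an analytic selfmap of $\U$ fixing $\dw\in\U$, and let $g\in H^\infty(\U)$. Then
$$
\Sp_p(C_{g,\phi})\subseteq\{g(\dw)\phi'(\dw)^n:n\ge0\}\subseteq\Sp(C_{g,\phi}).
$$
\end{prop}

\begin{proof} Put $\mu_n=g(\dw)\phi'(\dw)^n$, and let $Z_n$ consist of the functions in $H^2(\U)$ vanishing to order at least $n$ at $\dw$. Comparing Taylor coefficients shows that $C_{g,\phi}Z_n\subseteq Z_n$ and $(C_{g,\phi}-\mu_n)Z_n\subseteq Z_{n+1}$. So an eigenfunction in $Z_n\setminus Z_{n+1}$ has eigenvalue $\mu_n$, which gives the first inclusion. Also, $C_{g,\phi}-\mu_n$ induces a map on the finite-dimensional space $H^2(\U)/Z_{n+1}$ that annihilates the nonzero class of $(z-\dw)^n$. This map is not surjective, so neither is $C_{g,\phi}-\mu_n$.
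\end{proof}

\section{Spectra of Essentially Linear Fractional Composition Operators}

Let $\phi$ be essentially linear fractional with $\zeta=\eta=1$. We keep the notation of Section 2 and write $A=A_{p,b}$ and $\Sigma=\Sigma_{p,b}$.

\begin{lemma}\label{KEY} The operator $K=W-A$ is Hilbert--Schmidt. If $p\le1$, then $W$ is causal.
\end{lemma}

\begin{proof} A change of variable gives $\Lap(Af)=p^{-1}(\Lap f)\circ\Psi$. With (\ref{W}), this yields $\Lap(Kf)(w)=\int_0^\infty k(w,t)f(t)\,dt$, where
$$
k(w,t)=\Bigl(u(w)-\frac1p\Bigr)e^{-t\Phi(w)}+\frac1p\Bigl(e^{-t\Phi(w)}-e^{-t\Psi(w)}\Bigr).
$$
By (\ref{EST}), the function $(w+1)(u(w)-1/p)=\Phi(w)-\Psi(w)+b+1-1/p$ is bounded on $\Pi$. On the halfplane $\Re\xi\ge c$, which contains $\Phi(w)$ and $\Psi(w)$, the function $\xi\mapsto e^{-t\xi}$ is bounded by $e^{-ct}$ and has Lipschitz constant at most $te^{-ct}$. Using (\ref{EST}) again, we obtain a constant $C$ such that
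$$
|k(w,t)|\le C\,\frac{(1+t)e^{-ct}}{|w+1|}\qquad(w\in\Pi,\ t>0).
$$
If $(f_n)$ is an orthonormal basis of $L^2$, Bessel's inequality now gives
$$
\sum_n|\Lap(Kf_n)(w)|^2\le\int_0^\infty|k(w,t)|^2\,dt\le\frac{C'}{|w+1|^2}.
$$
This bound passes to boundary values, and integration over the imaginary axis gives $\sum_n\|Kf_n\|^2<\infty$.

Now let $p\le1$. By (\ref{EST}), $\Re(\Phi(w)-w)\ge-M$ on $\Pi$, so $e^{-\tau(\Phi(w)-w)}$ is bounded for each $\tau>0$. If $\Lap f=e^{-\tau w}F$ with $F\in H^2(\Pi)$, then $u\cdot F\circ\Phi\in H^2(\Pi)$ by (\ref{W}), and
$$
\Lap(Wf)=e^{-\tau w}\cdot e^{-\tau(\Phi(w)-w)}\cdot(u\cdot F\circ\Phi)\in e^{-\tau w}H^2(\Pi).
$$
Thus $W$ is causal.
\end{proof}

Since $C_\phi$ is unitarily equivalent to $W=A+K$, Proposition~\ref{MODEL} and (\ref{FA}) give
\begin{equation}\label{RED}
\Sp_e(C_\phi)=\Sigma\qquad\text{and}\qquad\Sp(C_\phi)=\Sigma\cup\Sp_p(C_\phi).
\end{equation}
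Only the eigenvalues are left to locate. We take the hyperbolic, dilation and parabolic types in turn.

\begin{theorem}\label{HYP} If $\phi$ is essentially linear fractional, $\phi(1)=1$ and $\phi'(1)<1$, then
$$
\Sp(C_\phi)=\Sp_e(C_\phi)=\{\lambda:|\lambda|\le\phi'(1)^{-1/2}\}.
$$
\end{theorem}

\begin{proof} By Lemma~\ref{KEY} and Proposition~\ref{CAUSAL}, every eigenvalue $\lambda$ of $W$ satisfies $|\lambda|\le\|A\|\le p^{-1/2}$. Now apply (\ref{RED}).
\end{proof}

\begin{theorem}\label{DIL} If $\phi$ is essentially linear fractional, $\phi(1)=1$ and $\phi'(1)>1$, then $\phi$ has a fixed point $\dw\in\U$ with $|\phi'(\dw)|<1$, and
\begin{align*}
\Sp_e(C_\phi)&=\{\lambda:|\lambda|\le\phi'(1)^{-1/2}\},\\
\Sp(C_\phi)&=\Sp_e(C_\phi)\cup\{\phi'(\dw)^n:0\le n<N\},
\end{align*}
where $N$ is the least positive integer with $|\phi'(\dw)|^N\le\phi'(1)^{-1/2}$.
\end{theorem}

\begin{proof} By (\ref{EST}), $|\Phi(w)|\le|w|/p+|b|+M$. So for large $R$, the map $\Phi$ sends the compact convex set $\{w:\Re w\ge c,\ |w|\le R\}$ into itself and has a fixed point there. This gives $\dw$. Since $\phi$ is not an automorphism, $|\phi'(\dw)|<1$ by the Schwarz lemma. Proposition~\ref{KOEN} with $g=1$ and (\ref{RED}) show that $\Sp(C_\phi)=\Sigma\cup\{\phi'(\dw)^n:n\ge0\}$. The powers with $n\ge N$ lie in $\Sigma$.
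\end{proof}

\begin{theorem}\label{PAR} If $\phi$ is essentially linear fractional, $\phi(1)=1$ and $\phi'(1)=1$, then $a=\phi''(1)$ has positive real part and
$$
\Sp(C_\phi)=\Sp_e(C_\phi)=\{e^{-at}:t\ge0\}\cup\{0\}.
$$
\end{theorem}

\begin{proof} Here $b=a$, so $\Re a\ge c$ and $A$ is multiplication by $e^{-at}$. If $\lambda$ is an eigenvalue of $W$, then Lemma~\ref{KEY} and Proposition~\ref{CAUSAL} give
$$
\lambda=\lim_{n\to\infty}\int_\tau^{\tau+1/n}e^{-at}|e_n(t)|^2\,dt=e^{-a\tau}\in\Sigma.
$$
Now apply (\ref{RED}).
\end{proof}

\begin{remark} For completeness we include the case $\zeta\ne\eta$, which is covered by Caughran and Schwartz \cite{CS}. If $|\phi(\phi(z_n))|\to1$, then (a) and (b) force $\phi(z_n)\to\zeta$, contrary to (a). Thus $\|\phi\circ\phi\|_\infty<1$. It follows that $C_\phi^2$ is compact and that the Denjoy--Wolff point $\dw$ of $\phi$ lies in $\U$. So $\Sp_e(C_\phi)=\{0\}$, and every nonzero spectral point is an eigenvalue. Proposition~\ref{KOEN} gives $\Sp(C_\phi)=\{0\}\cup\{\phi'(\dw)^n:n\ge0\}$.
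\end{remark}

\section{Spectra of the Associated Weighted Composition Operators}

We keep the notation of Section 4. Suppose that $g\in H^\infty(\U)$ and that, for some complex number $\gamma$,
\begin{equation}\label{WT}
\int_{-\pi}^{\pi}\frac{|g(e^{i\theta})-\gamma|^2}{|1-e^{i\theta}|^2}\,d\theta<\infty.
\end{equation}
The weights in \cite[Section 5]{B1} have boundary functions differentiable at $1$, so they satisfy (\ref{WT}) with $\gamma=g(1)$.

\begin{theorem}\label{WEIGHT} Let $\phi$ be essentially linear fractional with $\phi(1)=1$, and let $g\in H^\infty(\U)$ satisfy {\rm(\ref{WT})}. Then $\Sp_e(C_{g,\phi})=\gamma\Sigma$, and
$$
\Sp(C_{g,\phi})=\begin{cases}\gamma\Sigma&\text{if }\phi'(1)\le1,\\ \gamma\Sigma\cup\{g(\dw)\phi'(\dw)^n:n\ge0\}&\text{if }\phi'(1)>1,\end{cases}
$$
where $\dw$ is the fixed point in Theorem~\ref{DIL}.
\end{theorem}

\begin{proof} Put $G=g\circ T^{-1}$ and $W_g=JC_{g,\phi}J^{-1}$, so that $\Lap(W_gf)=G\cdot\Lap(Wf)$. Condition (\ref{WT}) says that $\int_{-\infty}^\infty|G(iy)-\gamma|^2\,dy<\infty$. Since $u$ is bounded, the kernel of $\Lap(W_g-\gamma W)$ satisfies
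$$
\bigl|(G(w)-\gamma)u(w)e^{-t\Phi(w)}\bigr|\le C\,|G(w)-\gamma|\,e^{-ct}.
$$
Bessel's inequality shows, as in Lemma~\ref{KEY}, that $W_g-\gamma W$ is Hilbert--Schmidt. Hence $W_g-\gamma A$ is compact, and (\ref{FA}) gives
$$
\Sp_e(C_{g,\phi})=\gamma\Sigma\qquad\text{and}\qquad\Sp(C_{g,\phi})=\gamma\Sigma\cup\Sp_p(C_{g,\phi}).
$$
If $p>1$, Proposition~\ref{KOEN} finishes the proof. If $p\le1$, then $W_g$ is causal, because $W$ is causal and $G$ is bounded. By Proposition~\ref{CAUSAL}, each eigenvalue of $W_g$ equals $\gamma\lim_n\langle Ae_n,e_n\rangle$ if $\gamma\ne0$, and equals $0$ if $\gamma=0$. As in Theorems~\ref{HYP} and \ref{PAR}, it therefore lies in $\gamma\Sigma$.
\end{proof}

This contains Theorems 5.5--5.7 of \cite{B1}. The last of these, the parabolic case, also assumes that $\phi$ is continuous and injective on the closed disc, is of class $C^{3+\varepsilon}$ at $1$, and satisfies an inequality involving its Schwarzian derivative. None of that is needed here. For weights continuous at $1$, another route to the upper bound on the spectrum is the inclusion $\Sp(C_{g,\phi})\subseteq g(1)\Sp(C_\phi)$, proved by Cowen, Ko, Thompson and Tian \cite{CKTT} when the iterates of $\phi$ converge uniformly to $1$.

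As an illustration, take $\Phi(w)=w+2+i+4/(w+1)$. Then $\phi=T^{-1}\circ\Phi\circ T$ is essentially linear fractional with $p=1$ and $a=2+i$. It is not univalent, since $\Phi'(1)=0$. For every polynomial $g$, the spectrum and essential spectrum of $C_{g,\phi}$ equal $\{g(1)e^{-(2+i)t}:t\ge0\}\cup\{0\}$.

\end{document}
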